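\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[english]{babel}

\title{{\bf Small 3-nets in a projective plane: a proof by products of linear forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\He}{\mathrm{He}}
\def\K{\mathbb K}
\def\C{\mathbf C}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}

\begin{document}
\maketitle

\begin{abstract}
Nagy and Pace showed, largely by computer, that dual $3$-nets realizing
$\C_3\times\C_3$ or $\C_2\times\C_4$ lie on a plane cubic, and that $\Alt_4$
has no realization in characteristic zero. We prove these results by hand. The
points of the net are viewed as linear forms, and the forms belonging to a coset
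are multiplied together. For the two abelian groups, the products span a space
of dimension three, from which the cubic can be read off. For $\Alt_4$, they lead
to the equation $1=-1$, so this group is excluded in every characteristic other
than $2$.
\end{abstract}

\section{Introduction}

Let $\K$ be an algebraically closed field of characteristic $p\geq0$. Three
disjoint sets $\Lambda_1,\Lambda_2,\Lambda_3$ of $n$ points of $PG(2,\K)$ are the
\emph{components} of a \emph{dual $3$-net of order $n$} if any line joining points
of two different sets contains exactly one point of each of the three. The net
\emph{realizes} a group $G$ if there are labelings
\[\Lambda_1=\{a_g\mid g\in G\},\qquad \Lambda_2=\{b_g\mid g\in G\},\qquad
\Lambda_3=\{c_g\mid g\in G\}\]
under which $a_g,b_h,c_k$ are collinear exactly when $gh=k$. It is called
\emph{algebraic} when some cubic curve, possibly reducible, contains all three
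components.

Yuzvinsky \cite{yuz} proved that a complex realization of an abelian group is
algebraic if the group is cyclic or has an element of order at least $10$.
Korchm\'aros, Nagy and Pace \cite{knp} classified the realizations of finite
groups for $p=0$ and for $p>n$, leaving $\Alt_4$, $\Sym_4$ and $\Alt_5$ as possible
exceptions when $p>0$. Three small groups needed separate treatment, which was
supplied by Nagy and Pace \cite{np}. They handle $\C_3\times\C_3$ by resultants and
Gr\"obner bases, together with results on embeddings of triple systems, and
$\C_2\times\C_4$ by a chain of sixteen Lam\'e configurations. They exclude $\Alt_4$
for $p=0$ by a Gr\"obner basis computation that yields no symbolic certificate.

Our aim is a short proof of the following theorem.

\begin{theorem}\label{main}
Suppose that a dual $3$-net in $PG(2,\K)$ realizes the group $G$.
\begin{itemize}
\item[\rm(I)] The net is algebraic if $G\cong\C_3\times\C_3$ and $p\neq2,3$, and
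also if $G\cong\C_2\times\C_4$.
\item[\rm(II)] If $p\neq2$, then $G\not\cong\Alt_4$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1.1]{np}, where (I) is proved for $p=0$ or $p>n$, and
(II) for $p=0$. We know of no earlier proof of (II) in positive characteristic.
Since $\Sym_4$ and $\Alt_5$ contain $\Alt_4$, part (II) removes the three possible
exceptions from \cite[Theorem 1.1]{knp}.

Section \ref{sec_prod} contains the common tool, and Sections \ref{sec_c3c3},
\ref{sec_c2c4} and \ref{sec_alt4} treat one group each. The proofs use only linear
algebra and unique factorization of polynomials. References are given for credit,
and no result is taken from them.

\section{Products over cosets}\label{sec_prod}

Let $S^d$ be the space of forms of degree $d$ in three variables over $\K$. We
identify the points of $PG(2,\K)$ with the nonzero elements of $S^1$ up to scalars,
and fix a linear form, again written $a_g$, $b_g$ or $c_g$, for each point of the
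net. A line $\ell$ is then given by a nonzero triple of values of the variables.
Thus any form $f$ can be evaluated at $\ell$, and a point $P$ lies on $\ell$ if and
only if $P(\ell)=0$. The definition of a dual $3$-net gives:
\begin{itemize}
\item[(N1)] the only points of the net on the line $a_gb_h$ are $a_g,b_h,c_{gh}$;
\item[(N2)] a line through two points of one component misses the other two
components.
\end{itemize}
For $g,h\in G$, define $\mu(g,h)\in\K^*$ by
\[a_g\equiv\mu(g,h)\,b_h \pmod{c_{gh}}.\]
These scalars are gains in the sense of \cite{fz}. Multiplying such ratios around
polygons is the familiar method of Menelaus; see \cite{rg,fp}. Part (ii) of the
next lemma is the pencil property of nets \cite[Lemma 3.1]{yuz}.

\begin{lemma}\label{lm:pencil}
Let $H$ be a subgroup of $G$, and let $g,h\in G$.
\begin{itemize}
\item[\rm(i)] The scalar $\lambda_w(g,h)=\prod_{u\in H}\mu(gu,u^{-1}wh)$ is the same
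for all $w\in H$.
\item[\rm(ii)] The forms $\cA=\prod_{u\in H}a_{gu}$, $\cB=\prod_{u\in H}b_{uh}$ and
$\cC=\prod_{u\in H}c_{guh}$ are pairwise non-proportional and span a space of
dimension $2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\lambda_w=\lambda_w(g,h)$. Multiplying the congruences that define the factors
of $\lambda_w$ gives $\cA\equiv\lambda_w\cB\pmod{c_{gwh}}$. For $w\neq w'$, let $\ell$
join $c_{gwh}$ and $c_{gw'h}$. Then $\lambda_w\cB(\ell)=\cA(\ell)=\lambda_{w'}\cB(\ell)$,
and $\cB(\ell)\neq0$ by (N2). This proves (i). Now $\cA-\lambda_1\cB$ is divisible by
every factor of $\cC$, so by degree it is a scalar multiple of $\cC$. No two of
$\cA,\cB,\cC$ are proportional, because they have different factors.
\end{proof}

\begin{lemma}\label{lm:quotient}
Let $G=H\times\C_m$ with $m\geq2$, where $\C_m$ is written additively, and put
\[\cA_i=\prod_{u\in H}a_{(u,i)},\qquad \cB_i=\prod_{u\in H}b_{(u,i)},\qquad
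\cC_i=\prod_{u\in H}c_{(u,i)}\qquad(i\in\C_m).\]
These $3m$ forms span a space $N$ with basis $\cA_0,\cA_1,\cB_0$. In the projective
plane of $N$ they form a dual $3$-net realizing $\C_m$.
\end{lemma}

\begin{proof}
The forms are pairwise non-proportional, and $\cA_i,\cB_j,\cC_{i+j}$ span a space of
dimension $2$ by Lemma \ref{lm:pencil}. Let $\ell$ join a factor of $\cA_i$ to a
factor of $\cB_j$. By (N1), these three are the only ones of the $3m$ forms that
vanish at $\ell$, so their span contains none of the others. In particular,
$\cA_0,\cA_1,\cB_0$ are independent. If their span contains $\cB_j$, it contains
$\cC_{j+1}\in\langle\cA_1,\cB_j\rangle$ and then
$\cB_{j+1}\in\langle\cA_0,\cC_{j+1}\rangle$. Hence it contains every $\cB_j$ and every
$\cC_j$, and so every $\cA_i\in\langle\cB_0,\cC_i\rangle$.
\end{proof}

\section{$G\cong\C_3\times\C_3$}\label{sec_c3c3}

In this section $p\neq2,3$, and $\omega$ is a primitive cube root of unity. Given a
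basis $x,y,z$ of $S^1$ and a point $P=rx+sy+tz$, put
\begin{align*}
T(P)&=(rx+sy+tz)(rx+\omega sy+\omega^2tz)(rx+\omega^2sy+\omega tz)\\
&=r^3x^3+s^3y^3+t^3z^3-3rst\,xyz.
\end{align*}
The map $T$ is unchanged if $x,y,z$ are permuted or rescaled. Hence it depends only
on the product $xyz$, up to a scalar.

Our first lemma is a form of the classical fact that a Pappus configuration admits a
collineation of order three. As in \cite[Section 2]{np}, the main task is to show
that different subnets of order three have the same symmetry. We do this with the
Hessian instead of elimination.

\begin{lemma}\label{lm:basis}
Consider a dual $3$-net realizing $\C_3$, and let $\cA,\cB,\cC$ be the products of
the points of its three components. There is a basis $x,y,z$ of $S^1$ such that, for
each point $P$ of this net, $T(P)$ is proportional to the one among $\cA,\cB,\cC$
that $P$ divides.
\end{lemma}

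\begin{proof}
Suppose first that each component lies on a line. By (N2), the three lines are
distinct and no point of the net lies on two of them. By Lemma \ref{lm:pencil}, we may
rescale so that $\cA+\cB+\cC=0$. If the lines had a common point, then modulo that
point $\cA,\cB,\cC$ would be cubes of three pairwise non-proportional binary linear
forms, and such cubes are linearly independent. So the lines form a triangle, and we
can name its vertices $x,y,z$ so that $\cA\in\K[y,z]$, $\cB\in\K[z,x]$,
$\cC\in\K[x,y]$. Mixed monomials cannot cancel in $\cA+\cB+\cC$, so $\cA$ is a linear
combination of $y^3$ and $z^3$. If $P=sy+tz$ divides $\cA$, then $\cA$ is therefore
proportional to $s^3y^3+t^3z^3=T(P)$. The same holds for $\cB$ and $\cC$.

In the remaining case, relabel so that $a_i,b_j,c_k$ are collinear exactly when
$i+j+k=0$, with indices modulo $3$. By symmetry, we may assume that $a_0,a_1,a_2$ is
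a basis. A point $P=\sum P_ia_i$ of another component has no zero coordinate, by
(N2). The ratio $\xi_i(P)=P_{i+1}/P_{i+2}$ determines, and is determined by, the line
$a_iP$. So we may put $\rho_{i,j}=\xi_i(b_j)=\xi_i(c_{-i-j})$. The identity
$\xi_0\xi_1\xi_2=1$, applied at $b_{j+1}$ and at $c_{-i-j}$, gives
\[\rho_{i,j+1}\,\rho_{i+1,j+1}\,\rho_{i+2,j+1}=1
=\rho_{i,j}\,\rho_{i+1,j+2}\,\rho_{i+2,j+1}.\]
After cancelling the last factor, this says that $\rho_{i+1,j+1}/\rho_{i,j}$ does not
depend on $j$.

Let $\alpha$ be the linear map $a_i\mapsto\theta_ia_{i+1}$, with $\theta_i\in\K^*$
chosen so that $\alpha$ takes $b_0$ to $b_1$. The ratio
$\xi_{i+1}(\alpha P)/\xi_i(P)$ does not depend on $P$, so it equals
$\rho_{i+1,1}/\rho_{i,0}$. Hence $\xi_{i+1}(\alpha b_j)=\rho_{i+1,j+1}$ for all $i,j$,
that is, $\alpha$ takes the point $b_j$ to $b_{j+1}$. Intersecting lines, we see that
it takes $c_k$ to $c_{k+1}$. Its characteristic polynomial is
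$X^3-\theta_0\theta_1\theta_2$, so a scalar multiple of $\alpha$ has eigenvalues
$1,\omega,\omega^2$. Take corresponding eigenvectors $x,y,z$. Then the factors of
$T(P)$ form the $\alpha$-orbit of $P$, which is the component containing $P$.
\end{proof}

For $f\in S^3$, let $\He(f)\in S^3$ be the Hessian, that is, the determinant of the
second partial derivatives of $f$ with respect to the original variables. The
coefficients of $\He(f)$ are cubic forms in those of $f$. A change of variables
multiplies $\He$ by a nonzero constant.

\begin{lemma}\label{lm:hessian}
In the situation of Lemma \ref{lm:basis}, let $L=\langle\cA,\cB,\cC\rangle$. On $L$
there are a quadratic form $q$ and a nonzero cubic form $d$ such that $d$ vanishes at
$\cA,\cB,\cC$ and
\[\He(f)=q(f)\,f+d(f)\,xyz\qquad(f\in L).\]
\end{lemma}

\begin{proof}
By Lemma \ref{lm:basis}, each $f\in L$ can be written as
$e_1x^3+e_2y^3+e_3z^3-3e\,xyz$, where $e_1,e_2,e_3,e$ are linear functions of $f$. In
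the variables $x,y,z$, its Hessian is
\[\begin{vmatrix}6e_1x&-3ez&-3ey\\-3ez&6e_2y&-3ex\\-3ey&-3ex&6e_3z\end{vmatrix}
=-54e^2f+216\,(e_1e_2e_3-e^3)\,xyz.\]
The cubic $e_1e_2e_3-e^3$ vanishes at each $T(P)\in L$, hence at $\cA,\cB,\cC$.
Suppose that it vanishes on all of $L$. If $e\neq0$, then unique factorization makes
each $e_i$ a multiple of $e$, contrary to $\dim L=2$. If $e=0$, then some $e_i$ is
zero. In that case $\cA,\cB,\cC$ involve only two of $x,y,z$, and all nine points are
collinear, contrary to (N1).
\end{proof}

\begin{proposition}\label{pr:c3c3}
For $p\neq2,3$, every dual $3$-net realizing $\C_3\times\C_3$ is algebraic.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lm:quotient} with $H=\C_3$ and $m=3$. Call the nine points
$\cA_i,\cB_i,\cC_i$ in the plane of $N$ \emph{marked}. They are partitioned by each of
the two triples of lines
\[L_i=\langle\cA_i,\cB_i,\cC_{2i}\rangle,\qquad
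M_i=\langle\cA_i,\cB_{i+1},\cC_{2i+1}\rangle\qquad(i=0,1,2).\]
Let $M$ be a cubic form on $N$ defining $M_0\cup M_1\cup M_2$. Its zeros on $L_i$ are
exactly the three marked points of $L_i$.

The factors of $\cA_i,\cB_i,\cC_{2i}$ form a subnet realizing $\C_3$. Let
$x_i,y_i,z_i$ be the basis given for this subnet by Lemma \ref{lm:basis}. The binary
cubic $d$ of Lemma \ref{lm:hessian} has the same three zeros as $M|_{L_i}$, so the two
are proportional. Therefore
\begin{equation}\label{eq:hess}
\He(f)=q_i(f)\,f+M(f)\,\Delta_i\qquad(f\in L_i),
\end{equation}
where $q_i$ is a quadratic form on $L_i$ and $\Delta_i$ is a nonzero multiple of
$x_iy_iz_i$.

We claim that $\Delta_0=\Delta_1$. Choose a linear functional $\varphi$ on $S^3$ whose
kernel meets $N$ exactly in $L_2$. By \eqref{eq:hess}, the cubic form
$\varphi(\He(f))-\varphi(\Delta_2)M(f)$ on $N$ vanishes on $L_2$. Hence there is a
quadratic form $Q$ on $N$ with
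\[\varphi(\He(f))-\varphi(\Delta_2)M(f)=\varphi(f)\,Q(f)\qquad(f\in N).\]
Let $i\in\{0,1\}$. At a marked point $f$ of $L_i$ we have $M(f)=0$ and
$\varphi(f)\neq0$, so \eqref{eq:hess} gives $Q(f)=q_i(f)$. Binary quadratic forms that
agree at three distinct points are equal, so $Q|_{L_i}=q_i$. Now let $f$ be the common
point of $L_0$ and $L_1$. Then $q_0(f)=Q(f)=q_1(f)$, and $M(f)\neq0$ because $f$ is not
marked. Comparing \eqref{eq:hess} for $i=0$ and $i=1$ proves the claim. Exchanging the
roles of $L_1$ and $L_2$ gives $\Delta_0=\Delta_2$.

Thus the three bases define the same map $T$. Write $x,y,z$ for one of them. For each
of the $27$ points $P=rx+sy+tz$ of the net, $T(P)$ lies in $N$, and these forms span
$N$. So $N$ is a hyperplane of the $4$-dimensional space
$\langle x^3,y^3,z^3,xyz\rangle$. Its equation, applied to $T(P)$, is a nontrivial
relation
\[\gamma_1r^3+\gamma_2s^3+\gamma_3t^3+\gamma\,rst=0\]
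satisfied by every point of the net.
\end{proof}

\section{$G\cong\C_2\times\C_4$}\label{sec_c2c4}

Here $p$ is arbitrary. The products over cosets are now quadratic forms, and the
required cubic is the classical Cayleyan curve of the linear system that they span;
compare \cite[Section 3]{ad}.

\begin{proposition}\label{pr:c2c4}
Every dual $3$-net realizing $\C_2\times\C_4$ is algebraic.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lm:quotient} with $H=\C_2$ and $m=4$. Fix a basis $x,y,z$ of $S^1$ and
a basis of the $6$-dimensional space $S^2$. The determinant
\[D(P)=\det(\cA_0,\cA_1,\cB_0,Px,Py,Pz)\]
is a cubic form in the coordinates of $P\in S^1$. It vanishes at a point $P$ exactly
when $P$ divides a nonzero element of $N$. In particular, it vanishes at every point
of the net.

It remains to find a point where $D\neq0$. Write $\cB_0=bb'$. Let $\ell_0$ join $b$ to
a factor of $\cA_0$, and let $\ell_1$ join $b'$ to a factor of $\cA_1$. By (N1), these
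lines meet in a single point $P$, and $P\neq b,b'$. Suppose that $P$ divides
$\gamma_0\cA_0+\gamma_1\cA_1+\gamma\cB_0$. At $\ell_0$, the forms $P,\cA_0,\cB_0$ vanish
and $\cA_1$ does not, so $\gamma_1=0$. Evaluating at $\ell_1$ gives $\gamma_0=0$ in the
same way. Then $P$ divides $\gamma bb'$, so $\gamma=0$. Hence $D(P)\neq0$.
\end{proof}

\section{$G\cong\Alt_4$ ($p\neq2$)}\label{sec_alt4}

Let $V$ be the normal subgroup of order $4$ in $G=\Alt_4$. For a realization of $G$,
put
\[[g,g';h,h']=\frac{\mu(g,h)\,\mu(g',h')}{\mu(g,h')\,\mu(g',h)}.\]
This quantity does not change when the linear forms representing the points are
rescaled.

The signs in the next lemma are those of the desmic tetrahedra, whose connection
with nets of order $4$ is described in \cite{sti}. The closest precedents for our
argument are Yuzvinsky's exclusions of $\C_2^3$, and of $\C_2^2$ with a collinear
component \cite[Theorems 4.2 and 4.3]{yuz}.

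\begin{lemma}\label{lm:sign}
Let $p\neq2$, let $g,h\in G$, and let $s,t$ be involutions in $V$. Then
$[g,gs;h,th]$ equals $1$ if $s=t$, and $-1$ if $s\neq t$.
\end{lemma}

\begin{proof}
The points $a_{gu},b_{uh},c_{guh}$ with $u\in V$ realize $V$. We work in this subnet
and label its points by $u$, so that $g=h=1$. Rescale the forms so that
$\mu(u,1)=\mu(1,v)=1$ for all $u,v\in V$. Then $[1,s;1,t]=\mu(s,t)$. Lemma
\ref{lm:pencil}(i) for the subgroup $\{1,s\}$ reads
\[\mu(u,v)\,\mu(us,sv)=\mu(u,sv)\,\mu(us,v)\qquad(u,v\in V).\]
Taking $(u,v)=(1,1)$ gives $\mu(s,s)=1$. For $t\neq s$, the choices $(1,t)$, $(t,1)$
and $(t,t)$ then give
\[\mu(s,st)=\mu(s,t),\qquad \mu(st,s)=\mu(t,s),\qquad \mu(t,st)\,\mu(st,t)=1.\]
By the first two equations, $\mu$ takes a single value $\varepsilon$ on all six ordered
pairs of distinct involutions. By the third, $\varepsilon=\pm1$.

Suppose that $\varepsilon=1$. Then $a_u-b_v\in\K c_{uv}$ for all $u,v\in V$, and so
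\[(a_u-b_1)+(a_{us}-b_s)=(a_u-b_s)+(a_{us}-b_1)\in\K c_u\cap\K c_{us}=\{0\}.\]
Thus $a_u+a_{us}$ does not depend on $u$. For $s\neq t$ we obtain
$a_1+a_s=a_t+a_{st}$ and, symmetrically, $a_1+a_t=a_s+a_{st}$. Subtracting gives
$2(a_s-a_t)=0$, which is impossible. Hence $\varepsilon=-1$.
\end{proof}

\begin{proposition}\label{pr:alt4}
For $p\neq2$, no dual $3$-net in $PG(2,\K)$ realizes $\Alt_4$.
\end{proposition}

\begin{proof}
Suppose that such a net exists. Take a subgroup $H$ of order $3$ and an involution
$t\in V$. By Lemma \ref{lm:pencil}(i), the quantity
\[\frac{\lambda_w(1,1)\,\lambda_w(t,t)}{\lambda_w(1,t)\,\lambda_w(t,1)}
=\prod_{u\in H}\,[u,\,tu;\,u^{-1}w,\,u^{-1}wt]\]
does not depend on $w\in H$. With $g=u$ and $h=u^{-1}w$, the factor belonging to $u$ is
$[g,gs;h,s'h]$, where
\[s=u^{-1}tu,\qquad s'=u^{-1}(wtw^{-1})u.\]
These involutions coincide exactly when $w$ commutes with $t$, that is, when $w=1$. By
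Lemma \ref{lm:sign}, the product equals $1$ for $w=1$ and $(-1)^3=-1$ for $w\neq1$.
This is a contradiction.
\end{proof}

Propositions \ref{pr:c3c3}, \ref{pr:c2c4} and \ref{pr:alt4} together prove Theorem
\ref{main}.

\end{document}
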